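\documentclass[11pt]{article}
\usepackage{cite}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\ee}{e^+e^-}
\newcommand{\dz}{D^{0}}
\newcommand{\dzb}{\bar{D}^{0}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\um}{\,\mu{\rm m}}

\begin{document}

\begin{center} \begin{LARGE} \textbf{
Charm Mixing from Decay Vertices at the Super $\tau$-Charm Factory} \end{LARGE} \end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\abstract{
Projections for $\dz$-$\dzb$ mixing at the Super $\tau$-Charm Factory (STCF) rest on time-integrated yields, since a $D$ meson flies only 20--35$\um$ near threshold. We derive the limit of this approach and a method that goes past it. Hadronic yields carry no first-order information on the mixing parameters $x$ and $y$ unless decay parameters are fixed from outside, and the information in semileptonic yields obeys a sharp bound. The mean displacement of a decay vertex, compared between different decays of the partner meson, is free of both restrictions. We give an exact formula for it, valid for any resolution function and any mode-dependent vertex bias. Its information adds to that of every yield analysis. It also determines all six parameters of the mixing matrix, including those that violate T and CPT, from C-odd pairs at a symmetric collider. For 1~ab$^{-1}$ at each of 3.773 and 4.030~GeV, an analytic estimate without backgrounds lowers the latest projected uncertainties on $(x,y)$ from $(4.3,\,2.3)\times10^{-4}$ to $(3.7,\,1.9)\times10^{-4}$ for a vertex resolution of $70\um$, and to $(3.0,\,1.6)\times10^{-4}$ for $35\um$.
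}

\section{Introduction}

The first evidence for $\dz$-$\dzb$ mixing in 2007 opened the study of oscillations among up-type quarks. The STCF~\cite{CDR} will contribute several $10^9$ quantum-correlated pairs per ab$^{-1}$. The time-integrated rates of C-even pairs are linear in $x$ and $y$~\cite{Xing,GGR,AS}, and Bondar, Poluektov and Vorobiev turned this into a model-independent method~\cite{BPV}. On that basis, Cheng, Lyu and Xing~\cite{CLX} projected precisions of 0.02\% for $x$ and $y$, 1.5\% for $|q/p|$ and $1.2^\circ$ for $\phi=\arg(q/p)$, with 5~ab$^{-1}$ at 4.030~GeV. Further projections are reported in Refs.~\cite{CPV,Zeng}. The most recent is the full simulation of Wang {\it et al.}~\cite{Wang}, which gives $4.3\times10^{-4}$, $2.3\times10^{-4}$, 0.027 and $1.9^\circ$ with 1~ab$^{-1}$ at each of 3.773 and 4.030~GeV.

None of these projections uses decay times. Proposals that do so with correlated pairs call for a large boost~\cite{LiYang,Bevan}, and Ref.~\cite{CLX} regards asymmetric beams as necessary for studying T and CPT violation through the time evolution.

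In this paper we first bound what any analysis of yields can achieve. We then show that the decay vertices of the same events improve on every such analysis, even when the resolution is several times the flight length. Two older ideas enter the method. A mean impact parameter measures a lifetime that is not resolved event by event~\cite{MAC}, and detector effects cancel when one compares samples with the same final state, as in the bin-flip method~\cite{binflip}. Here the samples are defined by the decay of the entangled partner.

\section{Time-integrated yields}

\subsection{Quantum-correlated decays}

We measure time in units of $1/\Gamma$ and use the basis $(\dz,\dzb)$ with ${\rm CP}|\dz\rangle=|\dzb\rangle$. Up to a common phase, the evolution operator is
\begin{equation}
U(t)=e^{-(1+Z)t/2},\qquad
Z=\begin{pmatrix}\zeta&\bar\xi\\ \xi&-\zeta\end{pmatrix},\qquad
\zeta=\frac{\Gamma_{11}-\Gamma_{22}}{2\Gamma}+i\,\frac{M_{11}-M_{22}}{\Gamma}.
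\end{equation}
CPT invariance gives $\zeta=0$, $\xi=(q/p)z$ and $\bar\xi=(p/q)z$, where $z=y+ix$. If CP is also conserved, then $Z=z\sigma_1$, with $\sigma_1$ the Pauli matrix.

A class $f$ is a decay mode or a region of its phase space. It is described by the positive semidefinite matrix
\begin{equation}
E_f=\begin{pmatrix}a_f&w_f\\ w_f^*&b_f\end{pmatrix},\qquad
a_f=\int_f|A|^2,\quad b_f=\int_f|\bar A|^2,\quad w_f=\int_fA^*\bar A .
\end{equation}
Here $A$ and $\bar A$ are the $\dz$ and $\dzb$ amplitudes, normalized to branching fractions, and the integrals include the efficiency. We assume that the efficiency does not depend on the decay time, since track selections act at the centimeter scale.

The time evolution is $U^\dagger EU=e^{-t}e^{t\cL}E$, where $\cL E=-(Z^\dagger E+EZ)/2$ has the entries
\begin{equation}\label{eq:L}
\begin{gathered}
(\cL E)_{11}=-a\re\zeta-\re(w\xi),\qquad
(\cL E)_{22}=b\re\zeta-\re(w^*\bar\xi),\\
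(\cL E)_{12}=iw\im\zeta-\tfrac12(a\bar\xi+b\xi^*).
\end{gathered}
\end{equation}
In the state $(|\dz\dzb\rangle+C|\dzb\dz\rangle)/\sqrt2$, the expectation value of $E\otimes E'$ is
\begin{equation}
B_C(E,E')=\tfrac12\left[ab'+ba'+2C\re(ww'^*)\right].
\end{equation}
The joint decay density is therefore~\cite{Xing}
\begin{equation}\label{eq:density}
p(f,t_1;g,t_2)=e^{-t_1-t_2}\,B_C\!\left(e^{t_1\cL}E_f,\;e^{t_2\cL}E_g\right).
\end{equation}
Among $N_C$ produced pairs, the expected number of mesons in class $f$ with a partner in class $g$ is
\begin{equation}\label{eq:yield}
n_{fgC}=2N_C\,B_C(F_f,F_g),\qquad
F_f=\int_0^\infty e^{-t}e^{t\cL}E_f\,dt=(1-\cL)^{-1}E_f .
\end{equation}
Flavor-tagged yields are proportional to the diagonal entries of $F_f$, and untagged yields to its trace. Every yield thus depends on $Z$ and $E_f$ only through $F_f$.

\subsection{Hadronic tags}

{\it Hadronic yields do not determine $x$ and $y$ when the decay parameters are left free, even if CP is assumed to be conserved.}

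To prove this, let $Z=z\sigma_1$ and write $\cL_z$ for the corresponding map. Let each $E_f$ be an unknown positive definite matrix, subject to the CP relation $E_{\bar f}=\sigma_1E_f\sigma_1$. For a CP eigenstate, let it be an unknown positive multiple of $1\pm\sigma_1$. Given $z'$ near $z$, define
\begin{equation}\label{eq:gauge}
E'_f=(1-\cL_{z'})(1-\cL_z)^{-1}E_f .
\end{equation}
Positive definiteness is preserved by continuity. The CP relation is preserved because $\cL_z$ commutes with $E\mapsto\sigma_1E\sigma_1$. The CP eigenstates keep their form because $\cL_z(1\pm\sigma_1)=\mp y(1\pm\sigma_1)$. Hence $(z',E'_f)$ is admissible, and it has the same $F_f$ as $(z,E_f)$. All hadronic yields are exactly equal for the two choices, whatever the initial state. That mixing can be absorbed into effective decay parameters is known from studies of the angle $\gamma$~\cite{GSZ,BPV}. Here the absorption removes the signal.

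A two-body mode such as $K^-\pi^+$ has $\det E_f=0$. For such a mode we take $E'_f=V^\dagger E_fV$ with $V=1+(z'-z)\sigma_1/2$. This preserves the rank, and $F_f$ changes only at second order in $z$ and $z'$. At $z=0$, such a change matters only for yields that vanish without mixing, for example C-odd $(K^-\pi^+)(K^-\pi^+)$ pairs. These, and like-sign dileptons, measure only $x^2+y^2$ at leading order. We leave them out throughout.

The fit of Ref.~\cite{Wang} uses hadronic tags alone and fixes the $K_S^0\pi^+\pi^-$ bin parameters $K_i$, $c_i$ and $s_i$. Its first-order sensitivity to $x$ and $y$ therefore comes from the quantities that it holds fixed. By Eq.~(\ref{eq:gauge}), a shift $(\delta x,\delta y)$ is hidden by a change in the decay parameters that includes $\delta K_i=\sqrt{K_iK_{-i}}\,(c_i\,\delta y+s_i\,\delta x)$. To reach the quoted precision, these inputs must be known, free of mixing, to a few parts in $10^4$. The argument does not apply to $|q/p|$ and $\phi$, because CP-violating mixing cannot be absorbed without breaking the CP relation.

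\subsection{Semileptonic tags}

Semileptonic decays escape this argument because their matrices are known:
\[
E_{\ell^+}=\beta\,{\rm diag}(1,0),\qquad E_{\ell^-}=\beta\,{\rm diag}(0,1),
\]
where $\beta$ is the branching fraction times the efficiency. Let $A_C=\sum\beta N_C$, summed over the samples with charge parity $C$. For a complex number $w$ write $\vec w=(\im w,\re w)^T$, and define
\begin{equation}\label{eq:J}
J=\sum_{f\ {\rm hadronic}}\frac{\vec w_f\vec w_f^{\,T}}{b_f}.
\end{equation}
{\it For small mixing, the Fisher information on $(x,y)$ in the double-tag and flavor-tagged yields satisfies}
\begin{equation}\label{eq:bound}
I_{\rm yield}\le 2(A_++A_-)\,J ,
\end{equation}
{\it and the bound is sharp.} The inequality means that the difference is positive semidefinite.

The information left after fitting nuisance parameters cannot exceed the information along any one admissible family. We choose the family of the previous subsection, starting from $z=0$, along which the hadronic $F_f$ are constant to first order. By Eq.~(\ref{eq:L}), the only first-order change in $F_{\ell^+}$ is the off-diagonal entry $-\beta z/2$. Thus only the lepton-hadron yields vary, and for $(\ell^+,f)$ they are
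\begin{equation}\label{eq:lh}
A_C\left[b_f-C\,(x,y)\cdot\vec w_f\right],
\end{equation}
with $b_f$ and $w_f$ now the entries of $F_f$. The conjugate events $(\ell^-,\bar f)$ have the same yield. A Poisson count with mean $n$ has information $\nabla n\nabla n^T/n$, and summing over $f$, $C$ and the lepton charge gives Eq.~(\ref{eq:bound}).

For sharpness, take the sample sizes as known, and add $G$ flavor-tagged mesons of each flavor, which have yields $Gb_f$. Eliminating each $b_f$ between these and Eq.~(\ref{eq:lh}) leaves
\begin{equation}\label{eq:attain}
I=2\left[A_++A_--\frac{(A_+-A_-)^2}{A_++A_-+G}\right]J .
\end{equation}
This is the method of Ref.~\cite{BPV} in closed form. It reaches the bound if $A_+=A_-$, or as $G\to\infty$.

Since $|w_f|^2\le a_fb_f$, the trace of $J$ is at most the hadronic branching fraction. With $N$ pairs and a total semileptonic branching fraction $\mathcal{B}_{\rm sl}\simeq0.13$, even a perfect detector has
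\begin{equation}
\sigma_x^{-2}+\sigma_y^{-2}\le 2N\,\mathcal{B}_{\rm sl}(1-\mathcal{B}_{\rm sl})\simeq0.23\,N .
\end{equation}

\section{Decay vertices}

\subsection{Mean displacement}

For a reconstructed meson, let $u$ be the signed displacement of its vertex from the beam line, along its transverse flight direction, divided by its transverse flight length per lifetime. Then $u=t+e$, where $e$ is the measurement error. We assume two properties of the detector.
\begin{itemize}
\item{Bias}: The mean of $e$ is an unknown constant $\mu_f$. It may depend freely on the class of the meson, but not on the decay times, on $C$, or on the class of the partner. Classes may be subdivided by direction and by track kinematics to meet this condition.
\item{Resolution}: The covariance matrix of the two errors in an event is at most ${\rm diag}(\sigma_f^2,\sigma_g^2)$. Their distribution is otherwise arbitrary, and $\sigma_f$ may be much larger than one.
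\end{itemize}
{\it To all orders in $Z$, the mean of $u$ for mesons of class $f$ with a partner of class $g$ is}
\begin{equation}\label{eq:mean}
\langle u\rangle_{fgC}=\mu_f+\tau_{fgC},\qquad
\tau_{fgC}=\frac{B_C\!\left((1-\cL)^{-1}F_f,\,F_g\right)}{B_C(F_f,F_g)} .
\end{equation}
To obtain this, multiply Eq.~(\ref{eq:density}) by $t_1$, integrate over both times, and use
\[
\int_0^\infty t\,e^{-t}e^{t\cL}E_f\,dt=(1-\cL)^{-2}E_f=(1-\cL)^{-1}F_f .
\]

The $F_f$ in Eq.~(\ref{eq:mean}) are the hadronic parameters that the yields measure, so the replacement (\ref{eq:gauge}) no longer hides $Z$. Moreover, $\tau-1$ is proportional to $Z$. An error in the $F_f$ therefore gives only a relative error in $Z$, and percent-level knowledge suffices. As in all threshold methods, the sign of $x$ requires the sign of one strong phase.

To first order, $\tau=1+S/P$, where $P=B_C(E_f,E_g)$ and $S=B_C(\cL E_f,E_g)$. With primes denoting the partner, Eq.~(\ref{eq:L}) gives
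\begin{equation}\label{eq:S}
\begin{split}
S={}&-\tfrac12\re\!\left[\xi\,(wb'+Cbw')+\bar\xi\,(w^*a'+Caw'^*)\right]\\
&-\tfrac12(ab'-ba')\re\zeta-C\im(ww'^*)\im\zeta .
\end{split}
\end{equation}
This term is present for both values of $C$. For C-odd pairs the two mesons are shifted by opposite amounts, which is why the effect drops out of their yields.

\subsection{$\dz$-$\dzb$ mixing and CP violation}

Let $\bar u_{fgC}$ be the observed averages, and let $\kappa_f=1/(1+\sigma_f^2)$. We estimate $Z$ and the biases by minimizing
\begin{equation}
\chi^2=\sum_{f,g,C}\kappa_f\,n_{fgC}\left(\bar u_{fgC}-\mu_f-\tau_{fgC}\right)^2 .
\end{equation}
Let $s_{fgC}=\nabla S/P$ be the gradient of $\tau$ at $Z=0$ with respect to the real parameters being fitted. Let $\bar s_f$ be its average over $g$ and $C$, with weights $n_{fgC}$.

{\it For large samples and small mixing, the estimate has covariance at most $I_{\rm vtx}^{-1}$, where}
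\begin{equation}\label{eq:Ivtx}
I_{\rm vtx}=\sum_{f,g,C}\kappa_f\,n_{fgC}\,(s_{fgC}-\bar s_f)(s_{fgC}-\bar s_f)^T ,
\end{equation}
{\it and it is uncorrelated with every estimate made from the yields.}

Minimizing over $\mu_f$ replaces $s$ by $s-\bar s_f$. The error of the estimate is then $I_{\rm vtx}^{-1}Y$, with
\[
Y=\sum_{\rm mesons}\kappa_f\,(s_{fgC}-\bar s_f)\,\bigl(u-\langle u\rangle_{fgC}\bigr).
\]
At $Z=0$ the two decay times are independent, have unit variance, and are uncorrelated with the errors. The two values of $u$ in an event thus have covariance at most ${\rm diag}(1/\kappa_f,1/\kappa_g)$. Events are independent, so ${\rm Cov}(Y)\le I_{\rm vtx}$, which proves the first claim. The error from estimating the $F_f$ has an extra factor of $Z$ and does not enter at this order. Finally, $Y$ has zero mean when all the yields are held fixed, which proves the second claim.

Consequently, any yield analysis with information $I_{\rm yield}$ is improved to at least $I_{\rm yield}+I_{\rm vtx}$. Poor resolution costs only the factor $\kappa$. If the resolution is three times the flight length, a tenth of the decay-time information survives.

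We now evaluate Eq.~(\ref{eq:Ivtx}) for the vertices of the decays $D\to K^\mp n\pi$, assuming CPT invariance. A $K^-n\pi$ class $i$ has
\[
a=h_i,\qquad b=h_ir_i^2,\qquad w=h_i\omega_i,\qquad \omega_i=r_iR_ie^{-i\delta_i},
\]
where $h_i$ is the branching fraction times the efficiency, and $r_i\simeq0.05$, $R_i$ and $\delta_i$ are the amplitude ratio, coherence factor and strong phase. At leading order in $r_i$, three kinds of partner contribute to Eq.~(\ref{eq:S}).
\begin{itemize}
\item{Like-sign kaon modes}: $P=\tfrac12h_ih_jD_{ij}$ and $S=-\tfrac12h_ih_j\re(\bar\xi\,\Omega_{ij}^*)$, where $\Omega_{ij}=\omega_i+C\omega_j$ and $D_{ij}=r_i^2+r_j^2+2C\re(\omega_i\omega_j^*)$.
\item{CP eigenstates and self-conjugate modes}: $P=\tfrac12h_ib'$ and $S=-\tfrac12Ch_i\re(\bar\xi w'^*)$.
\item{Semileptonic decays with an $\ell^+$}: $P=\tfrac12\beta h_ir_i^2$ and $S=-\tfrac12\beta h_i\re(\bar\xi\omega_i^*)$.
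\end{itemize}
The abundant opposite-sign pairs have $s=O(r)$ and serve to fix $\mu_f$. For the tags used below $|\bar s_f|\lesssim0.1$, compared with $|s|\sim10$ for like-sign pairs. Dropping $\bar s_f$ changes the result by one or two percent.

The $K^+n\pi$ classes give the same expressions with $\xi$ in place of $\bar\xi$. Summing $2N_C\nabla S\nabla S^T/P$ over both charges, the information on $(x,y)$ is $\sum\kappa N_CW_C$, summed over samples, with
\begin{equation}\label{eq:W}
W_C=W_C^{\rm LS}+2hJ_{\rm SC}+2\beta J_K,\qquad
W_C^{\rm LS}=2\sum_{i,j}h_ih_j\,\frac{\vec\Omega_{ij}\vec\Omega_{ij}^{\,T}}{D_{ij}} .
\end{equation}
Here $h=\sum_ih_i$, and terms with $D_{ij}=0$ are omitted. The matrices $J_K$ and $J_{\rm SC}$ are the parts of Eq.~(\ref{eq:J}) from the kaon modes and from the CP and self-conjugate modes. The first two terms of $W_C$ contain no factor $\beta$. They come from the hadronic events whose yields, taken alone, carry no information.

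The two kaon charges measure $\bar\xi$ and $\xi$ independently and equally well. Hence
\begin{equation}\label{eq:eps}
\epsilon=\tfrac12(\xi-\bar\xi)\simeq z\left(|q/p|-1+i\phi\right)
\end{equation}
is uncorrelated with $z$, and $(\im\epsilon,\re\epsilon)$ has the same covariance as $(x,y)$.

\subsection{T and CPT violation}

A nonzero $\zeta$ signals CPT violation, and $|\xi|\ne|\bar\xi|$ signals T violation whatever the value of $\zeta$~\cite{Kostelecky}. The mass difference $\im\zeta$ is hard to reach by other means. At first order it only rotates all the $w_f$ by a common phase, which changes neither the yields nor the time dependence of flavor-tagged decays.

{\it Suppose that the $E_f$ span the Hermitian $2\times2$ matrices, and that the classes with a measured vertex include three whose $E_f$ are positive definite and linearly independent. Then C-odd pairs alone give a positive definite $I_{\rm vtx}$ for all six real parameters of $Z$, at any finite resolution and with all biases free.} The usual $K_S^0\pi^+\pi^-$ bins meet these conditions.

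For the proof, note that $B_-$ is nondegenerate, that $B_-(E,E)=\det E$, and that $B_-(E,E')>0$ whenever $E$ is positive definite and $E'\neq0$ is positive semidefinite. Since $Z$ is traceless, $e^{t\cL}$ preserves the determinant. Therefore
\begin{equation}\label{eq:anti}
B_-(\cL E,E')=-B_-(E,\cL E').
\end{equation}
Let $Z$ be a null vector of $I_{\rm vtx}$. For each of the three classes, $S/P$ then equals a constant $m_f$ for every partner. The partners span the space, so $\cL E_f=m_fE_f$. Equation~(\ref{eq:anti}) gives $0=B_-(\cL E_f,E_f)=m_f\det E_f$, and hence $\cL E_f=0$.

The antisymmetric form $B_-(\cL\,\cdot\,,\cdot)$ on a four-dimensional space now has a kernel of dimension at least three. Its rank is even, so it vanishes and $\cL=0$. Taking $E=1$ shows that $Z^\dagger=-Z$. It follows that $Z$ commutes with every $E$, and since it is traceless, $Z=0$.

Thus $x$, T violation and CPT violation are all accessible at first order at 3.773~GeV, without asymmetric beams. The simplest probe of $\im\zeta$ is the $K_S^0\pi^+\pi^-$ vertex opposite a CP tag. For a tag of eigenvalue $\eta$, with $a'=b'=\eta w'$, Eq.~(\ref{eq:S}) gives
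\[
\frac{S}{P}=-\frac{2C\eta\,\im w}{a+b+2C\eta\re w}\,\im\zeta .
\]
If the tags of each eigenvalue have $\sum a'=h_{\rm CP}/2$, then $\bar s_f=0$ in this sample. Summing over $\eta$, with the other parameters fixed, we find
\begin{equation}\label{eq:cpt}
\sigma^{-2}(\im\zeta)\ge 4\kappa N h_{\rm CP}\sum_f\frac{(\im w_f)^2}{a_f+b_f}.
\end{equation}

\section{Projected precision}

\subsection{Samples and resolution}

The numbers in this section come from the formulas above and from assumed inputs. No simulation has been performed.

Per ab$^{-1}$, we take $N_-=3.6\times10^9$ at 3.773~GeV. At 4.030~GeV we use only $D^{*0}\dzb$ events and their conjugates. We assume a cross section of 3.0~nb, slightly below the 3.32~nb quoted at 4.01~GeV~\cite{CPV}. The decays $D^{*0}\to\dz\gamma$ and $\dz\pi^0$ then give $N_+=1.06\times10^9$ and $N_-=1.94\times10^9$.

The kaon modes are listed in Table~\ref{tab:in}. For $K\ell\nu$ tags we take $\beta=0.04$ at 3.773~GeV, and $\beta=0.025$ at 4.030~GeV, where the transition particle must also be found. The CP tags are assumed to contribute 0.014 to the $yy$ entry of $J_{\rm SC}$. For $K_S^0\pi^+\pi^-$ we take a branching fraction times efficiency of 0.010. Over its eight pairs of bins~\cite{BES} we use the rounded sums $\sum(K_i+K_{-i})s_i^2=0.23$ and $\sum(K_i+K_{-i})c_i^2=0.37$, and neglect the small cross term.

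\begin{table*}[tp]
\centering
\caption{\label{tab:in}\small
Inputs for the kaon modes, and the resulting matrices in units of $10^{-4}$. The values of $r_i$, $R_i$ and $\delta_i$ are the measurements collected in Table II of Ref.~\cite{Wang}. The $h_i$ are assumed, and correspond to efficiencies of about 65\%, 35\% and 40\%.}
\begin{tabular}{lcccc} \hline\hline
Class & $h_i$ (\%) & $r_i$ (\%) & $R_i$ & $\delta_i$ ($^\circ$) \\ \hline
$K\pi$ & 2.6 & 5.855 & 1 & 191.4 \\
$K\pi\pi^0$ & 5.0 & 4.41 & 0.75 & 209 \\
$K3\pi$, bin 1 & 0.8 & 5.48 & 0.72 & 124 \\
$K3\pi$, bin 2 & 0.8 & 5.96 & 0.65 & 170 \\
$K3\pi$, bin 3 & 0.8 & 5.86 & 0.80 & 179 \\
$K3\pi$, bin 4 & 0.8 & 4.83 & 0.54 & 260 \\ \hline\hline
Entry & $W_-^{\rm LS}$ & $W_+^{\rm LS}$ & $J_K$ & $J_{\rm SC}$ \\ \hline
$xx$ & 22.0 & 24.7 & 128 & 23 \\
$yy$ & 41.5 & 149.5 & 563 & 177 \\
$xy$ & 4.1 & $-37.7$ & $-148$ & 0 \\ \hline\hline
\end{tabular}
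\end{table*}

Equation~(\ref{eq:W}) then gives, per ab$^{-1}$ at each energy,
\begin{equation}\label{eq:num}
I_{\rm vtx}=10^6\left[\kappa_{3.773}\begin{pmatrix}13.4&-2.8\\-2.8&44.9\end{pmatrix}
+\kappa_{4.030}\begin{pmatrix}10.3&-5.4\\-5.4&43.8\end{pmatrix}\right].
\end{equation}
About three quarters of this comes from hadronic events of the types already selected in Ref.~\cite{Wang}.

The flight length per lifetime is $L\simeq19\um$ at 3.773~GeV and $35\um$ at 4.030~GeV. For polar angle $\vartheta$ and vertex resolution $\sigma_v$, including the beam size, $\kappa=X/(1+X)$ with $X=L^2\sin^2\vartheta/\sigma_v^2$. The Cauchy--Schwarz inequality gives
\[
\langle\kappa\rangle\ge\frac{\langle X\rangle^2}{\langle X\rangle+\langle X^2\rangle}.
\]
The angular distributions at the two energies are $\sin^2\vartheta$ and $1+\cos^2\vartheta$. Using this lower bound, we take $(\kappa_{3.773},\kappa_{4.030})=(0.055,\,0.13)$ for $\sigma_v=70\um$ and $(0.19,\,0.34)$ for $\sigma_v=35\um$.

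The first value of $\sigma_v$ is a rough estimate for the silicon option of the STCF tracker, which has its first layer at 36~mm, about 0.3\% of a radiation length per layer, and a transverse hit resolution of $8\um$~\cite{CDR,MAPS}. With an equal thickness for the beam pipe, multiple scattering gives an impact-parameter error near $30\um$ at 1~GeV, and hence about 50--75$\um$ for the vertices of the three modes. The second value corresponds to halving the inner radius.

\subsection{Mixing parameters}

The results are summarized in Table~\ref{tab:out}. For $|q/p|$ and $\phi$ we use Eq.~(\ref{eq:eps}) with $x=0.405\%$ and $y=0.636\%$, the world averages quoted in Ref.~\cite{Wang}. Published projections are combined with the vertex estimate by inverse-variance weighting, one parameter at a time. This is valid because the two estimates are uncorrelated, and it does not require the published covariance matrices.

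\begin{table*}[tp]
\centering
\caption{\label{tab:out}\small
Statistical precision at the STCF. Paired entries refer to $\sigma_v=70\um$ and $35\um$. The first block uses the same samples and efficiencies in every row and fits the decay parameters. The second and third blocks retain the assumptions of the cited projections.}
\small
\begin{tabular}{lcccc} \hline\hline
 & $x$ ($10^{-4}$) & $y$ ($10^{-4}$) & $|q/p|$ & $\phi$ ($^\circ$) \\ \hline
\multicolumn{5}{l}{1 ab$^{-1}$ at each of 3.773 and 4.030 GeV} \\
Semileptonic yields, Eq.~(\ref{eq:attain}), $G=0$ & 6.6 & 3.0 & & \\
Bound on yields, Eq.~(\ref{eq:bound}) & 4.3 & 2.0 & & \\
Vertices alone & 7.1 / 4.1 & 3.6 / 2.1 & 0.071 / 0.041 & 4.5 / 2.6 \\
Semileptonic yields and vertices & 4.8 / 3.5 & 2.3 / 1.7 & & \\ \hline
\multicolumn{5}{l}{1 ab$^{-1}$ at each of 3.773 and 4.030 GeV} \\
Ref.~\cite{Wang} & 4.3 & 2.3 & 0.027 & 1.9 \\
With vertices & 3.7 / 3.0 & 1.9 / 1.6 & 0.025 / 0.023 & 1.7 / 1.5 \\ \hline
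\multicolumn{5}{l}{5 ab$^{-1}$ at 4.030 GeV} \\
Ref.~\cite{CLX} & 2.0 & 2.0 & 0.015 & 1.2 \\
With vertices & 1.8 / 1.6 & 1.4 / 1.0 & 0.014 / 0.013 & 1.1 / 0.9 \\ \hline\hline
\end{tabular}
\end{table*}

Relative to Ref.~\cite{Wang}, the gain in $x$ and $y$ equals an increase in luminosity by a factor of about 1.4 for $\sigma_v=70\um$, and 2.1 for $35\um$. Relative to the semileptonic yields, the factors are about 1.8 and 3.3. At $35\um$, the combination is more precise than any analysis of the same yields with free decay parameters can be. The gain in $|q/p|$ and $\phi$ is smaller, because hadronic yields already measure these parameters.

With 1~ab$^{-1}$ at 3.773~GeV alone, the vertices give $\sigma_x\simeq1.2\times10^{-3}$ at $70\um$. The double-tag yields at that energy have no term linear in $x$. For the CPT test we use Eq.~(\ref{eq:cpt}) with $h_{\rm CP}=0.010$ and a rounded value of $7\times10^{-4}$ for the sum. With 1~ab$^{-1}$ at each energy, the precision on $(M_{11}-M_{22})/\Gamma$ is about $8\times10^{-3}$ at $70\um$ and $5\times10^{-3}$ at $35\um$.

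These estimates omit backgrounds, systematic uncertainties and corrections of relative order $|z|/r_i\simeq0.15$. They also omit several sources of information: tag-side vertices, longitudinal impact parameters, and a binning of $K\pi\pi^0$. The main experimental demand is the assumption on the bias. The signal in like-sign pairs is a shift of about $2\um$, and the bias of a given mode must be independent of its partner to about $0.1\um$. Whether this can be achieved must be settled by a detector study. The comparison made here is among threshold methods, and we do not claim to exceed the ultimate precision of LHCb.

\section{Summary}

The reach of time-integrated yields in charm mixing is set by semileptonic decays. With free decay parameters, hadronic tags alone give no first-order information on $x$ and $y$, and semileptonic tags give at most $2(A_++A_-)J$. This bound is sharp, and the method of Ref.~\cite{BPV} attains it for balanced samples.

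Decay vertices take the STCF beyond this limit. Their mean displacement obeys the exact relation (\ref{eq:mean}), which needs neither a resolution model nor a calibration of the bias. The resulting information adds to that of any yield analysis, and it covers the whole mixing matrix, including T and CPT violation, at a symmetric collider.

Under the stated assumptions, the vertices improve all four projections of both Ref.~\cite{CLX} and Ref.~\cite{Wang}. With the present tracker layout the gain over Ref.~\cite{Wang} is modest, about 15\% in $x$ and $y$. Halving the vertex resolution would be worth as much for these parameters as doubling the luminosity of that projection, which gives a physics reason to consider a smaller inner radius.

\begin{thebibliography}{99}

\bibitem{CDR} M.~Achasov {\it et al.}, ``STCF Conceptual Design Report: Volume 1 -- Physics \& Detector,'' arXiv:2303.15790.

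\bibitem{Xing} Z.-Z.~Xing, Phys. Rev. D {\bf 55}, 196 (1997), hep-ph/9606422.

\bibitem{GGR} M.~Gronau, Y.~Grossman and J.~L.~Rosner, Phys. Lett. B {\bf 508}, 37 (2001), hep-ph/0103110.

\bibitem{AS} D.~M.~Asner and W.~M.~Sun, Phys. Rev. D {\bf 73}, 034024 (2006), hep-ph/0507238.

\bibitem{BPV} A.~Bondar, A.~Poluektov and V.~Vorobiev, Phys. Rev. D {\bf 82}, 034033 (2010), arXiv:1004.2350.

\bibitem{CLX} H.-Y.~Cheng, X.-R.~Lyu and Z.-Z.~Xing, ``Charm Physics at the Super $\tau$-Charm Factory,'' arXiv:2203.03211.

\bibitem{CPV} ``CP violation studies at Super Tau-Charm Facility,'' arXiv:2502.08907.

\bibitem{Zeng} S.~Zeng (for the BESIII Collaboration), ``Quantum-correlation of neutral charmed mesons at BESIII,'' arXiv:2611.18944.

\bibitem{Wang} Y.-H.~Wang, Y.-F.~Wu, P.-R.~Li, Y.~Zhang and X.-R.~Lyu, ``Prospects for exploring quantum-correlated neutral $D\bar D$ decays at STCF,'' arXiv:2610.36529.

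\bibitem{LiYang} H.-B.~Li and M.-Z.~Yang, Phys. Rev. D {\bf 74}, 094016 (2006), hep-ph/0610073.

\bibitem{Bevan} A.~J.~Bevan, G.~Inguglia and B.~Meadows, Phys. Rev. D {\bf 84}, 114009 (2011).

\bibitem{MAC} E.~Fernandez {\it et al.} (MAC Collaboration), Phys. Rev. Lett. {\bf 51}, 1022 (1983).

\bibitem{binflip} A.~Di Canto {\it et al.}, Phys. Rev. D {\bf 99}, 012007 (2019).

\bibitem{GSZ} Y.~Grossman, A.~Soffer and J.~Zupan, Phys. Rev. D {\bf 72}, 031501 (2005).

\bibitem{Kostelecky} V.~A.~Kosteleck\'y, Phys. Rev. D {\bf 64}, 076001 (2001).

\bibitem{BES} M.~Ablikim {\it et al.} (BESIII Collaboration), Phys. Rev. D {\bf 101}, 112002 (2020).

\bibitem{MAPS} ``Simulation of MAPS and a MAPS-based Inner Tracker for the Super Tau-Charm Facility,'' arXiv:2506.03712.

\end{thebibliography}

\end{document}
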